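# A short proof of Watanabe's classification of Fano manifolds with large pseudoindex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Watanabe classified Fano $n$-folds with pseudoindex at least $n-2$ and Picard number at least two. The main difficulty is in dimension four. We observe that such a fourfold either has index two or contains a rational curve of anticanonical degree three, and that this curve produces a projective bundle structure. This replaces the case analysis of pairs of contractions. We also give short proofs of Watanabe's two theorems on extremal contractions, and we restore one variety missing from his list.

## 1. Introduction

We work over $\mathbb C$. Let $X$ be a Fano manifold of dimension $n$ and Picard number $\rho_X$. The *degree* of a curve $C\subset X$ is $-K_X\cdot C$. The *index* of $X$ is the largest integer dividing $K_X$ in $\operatorname{Pic}X$. The *pseudoindex* $\iota_X$ is the least degree of a rational curve, and $\tau_X\in\mathbb N\cup\{\infty\}$ is the least degree of a non-free rational curve. We write $Q^m$ for a smooth quadric and $\mathbb P(\mathcal E)$ for the space of rank one quotients of $\mathcal E$.

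The main theorem is the following [W1, Theorem 1.4].

**Theorem 1.** *Let $n\ge4$, $\iota_X\ge n-2$ and $\rho_X\ge2$. Then $X$ is one of the following.*

- *$n=6$: $\mathbb P^3\times\mathbb P^3$.*
- *$n=5$: $\mathbb P^2\times\mathbb P^3$, $\mathbb P^2\times Q^3$, $\mathbb P(T_{\mathbb P^3})$, or $\mathbb P_{\mathbb P^3}(\mathcal O^2\oplus\mathcal O(1))$.*
- *$n=4$: a fourfold of index two, $\mathbb P^2\times\mathbb P^2$, $\mathbb P^1\times\mathbb P^1\times\mathbb P^2$, $\mathbb P^1\times Q^3$, $\mathbb P_{\mathbb P^3}(\mathcal O\oplus\mathcal O(1))$, $\mathbb P_{\mathbb P^2}(\mathcal O^2\oplus\mathcal O(1))$, or a divisor of bidegree $(1,1)$ in $\mathbb P^2\times\mathbb P^3$.*

The list in [W1] omits $\mathbb P^1\times\mathbb P^1\times\mathbb P^2$. This fourfold has pseudoindex two, index one and Picard number three, so it must be added.

The other two main results of [W1] are its Theorems 1.3 and 1.2.

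**Theorem 2.** *Let $n\ge4$ and $\tau_X\ge n-2$. If $X$ has a birational elementary contraction, then $X$ is one of the following:*

- *$\mathbb P_{\mathbb P^{n-1}}(\mathcal O\oplus\mathcal O(1))$, $\mathbb P_{\mathbb P^{n-1}}(\mathcal O\oplus\mathcal O(2))$ or $\mathbb P_{Q^{n-1}}(\mathcal O\oplus\mathcal O(1))$;*
- *the blow-up of $\mathbb P^n$ along a line;*
- *the blow-up of $Q^4$ along a line, or along a conic whose plane is not contained in $Q^4$;*
- *$\mathbb P^1\times\mathbb P_{\mathbb P^{n-2}}(\mathcal O\oplus\mathcal O(1))$.*

**Theorem 3.** *Let $n\ge4$ and $\tau_X\ge n-2$, and let $\varphi:X\to Y$ be an elementary contraction of fibre type. Then one of the following holds:*

- *$\varphi$ is smooth;*
- *$\varphi$ is not equidimensional and has general fibre $\mathbb P^{n-3}$;*
- *$\varphi$ is equidimensional and has general fibre $Q^{n-2}$.*

*If $Y$ is not a point and $X$ is not a product $\mathbb P^1\times Z$, then every fibre has codimension at least two.*

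### Previous work

For $n\ge5$, Theorem 1 follows from results of Wiśniewski [Wi1], Occhetta [Oc] and Watanabe [W2]; see also Fujita [Fu2]. Li [Li], building on [Fu2] and on the proof of the generalized Mukai conjecture [OAI], recently treated the whole range $\rho_X(\iota_X-1)\ge n-1$. That range excludes the central case $n=4$, $\rho_X=\iota_X=2$. For this case, and for Theorems 2 and 3, the only proofs I know are those of [W1]. The proof of Theorem 2 there follows an approach of Yasutake.

### What is new

The contribution is the proofs. Theorem 1 is proved directly, without Theorems 2 and 3.

| Step | In [W1] | Here |
|---|---|---|
| Theorem 1, $n=4$ | Theorems 2 and 3, then a study of pairs of fibrations. This uses Kachi's description of jumping fibres, a list of Fano threefolds, and classifications of Fano bundles on $\mathbb P^2$, $\mathbb P^3$ and $Q^3$. | One curve of degree three, and two cases |
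| Theorem 1, $n\ge5$ | Quoted from [Wi1, Oc, W2] | A dimension count, then the same last step as for $n=4$ |
| Theorem 2 | Classification theorems of Fujita and Tsukioka | Lemma 5 and a pseudoindex estimate on the blow-down |
| Theorem 3 | A study of degenerations of $\mathbb P^{n-2}$ | Tsen's theorem (Lemma 6) |

The curve of degree three comes from two general theorems on curve classes, due to Höring–Voisin and Tian–Zong; see (F8) below. These are substantial theorems, but they involve no hypothesis on the pseudoindex and no classification. We use them once, to find a rational curve of odd degree. We use no result of [W1] or [W2].

## 2. Results used

We use basic Mori theory, Kodaira vanishing, Tsen's theorem and Reeb stability freely. Fano manifolds are rationally connected, and rationally chain connected projective manifolds are simply connected.

A *$\mathbb P^r$-bundle* is a smooth projective morphism with all fibres $\mathbb P^r$. Over a rational projective manifold it has the form $\mathbb P(\mathcal E)$, because the Brauer group vanishes. The *length* $\ell(R)$ of an extremal ray is the least degree of a rational curve in $R$.

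A *family* $V$ of rational curves is an irreducible component of the normalized space of rational curves [Ko, II.2]. It is *unsplit* if it is proper. We write $\operatorname{Loc}V$ for the union of its members, and $\operatorname{Loc}V_x$ for the union of those through $x$. The family is *covering* if $\operatorname{Loc}V=X$.

Call a rational curve *indecomposable* if it is not numerically equivalent to a sum of two or more rational curves. Any family containing such a curve is unsplit. A rational curve of least degree in an extremal ray is indecomposable.

**(F1)** [Ko, IV.2.6, II.4.21] Let $V$ be an unsplit family on a projective manifold and let $x\in\operatorname{Loc}V$. Every curve in $\operatorname{Loc}V_x$ is numerically proportional to the members of $V$, and
$$\dim\operatorname{Loc}V_x\ge\deg V-1+\operatorname{codim}\operatorname{Loc}V.$$

**(F2)** (Ionescu–Wiśniewski [Wi2, Theorem 1.1].) Let $E$ be the exceptional locus of the contraction of $R$, and let $G$ be a component of a nontrivial fibre. Then $\dim G\ge\ell(R)-1+\operatorname{codim}E$.

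**(F3)** If all fibres of the contraction of $R$ have dimension at most $\ell(R)-1$, it is a $\mathbb P^{\ell(R)-1}$-bundle. Indeed, it is equidimensional and of fibre type by (F2), and this case is [HN, Theorem 1.3].

**(F4)** [CMSB], [Mi], [DH, Theorem 1.3] A Fano $m$-fold of pseudoindex at least $m$ is $\mathbb P^m$ or $Q^m$.

**(F5)** [BCD, Theorem 2] On a projective manifold of dimension four, the class of an unsplit covering family spans an extremal ray.

**(F6)** [Sh]; see also [IP, Chapter 4]. A Fano threefold of Picard number one and index one contains a rational curve of degree one.

**(F7)** A vector bundle on $\mathbb P^m$ that is trivial on all lines through one point is trivial [OSS, I.3.2.1]. A bundle on $Q^2$ or $Q^3$ that is trivial on all lines is trivial. For $Q^2$, descend along a ruling; for $Q^3$, see [AW, Proposition 1.2]. A bundle on $\mathbb P^2$ or $\mathbb P^3$ that restricts to $\mathcal O^2\oplus\mathcal O(1)$ on every line is $\mathcal O^2\oplus\mathcal O(1)$, $T_{\mathbb P^2}(-1)\oplus\mathcal O$ or $T_{\mathbb P^3}(-1)$ [El, EHS].

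**(F8)** On a Fano fourfold, $H_2(X,\mathbb Z)\cong H^6(X,\mathbb Z)$ is generated by classes of curves [HV, Theorem 1.7(ii)]. On a rationally connected projective manifold, every curve is rationally equivalent to an integral combination of rational curves [TZ, Theorem 1.3].

**(F9)** [AO, Theorem 5.1] If the contraction of $R$ is divisorial and its nontrivial fibres have dimension $\ell(R)$, it is the blow-up of a manifold along a submanifold of codimension $\ell(R)+1$. We need this only for Theorem 2.

All of these except (F7) and (F8) are also used in [W1].

We add two remarks. First, free curves have degree at least two, so $\iota_X\ge2$ in all three theorems. Second, suppose a Fano manifold maps onto a projective manifold $Z$. The cone of curves of $Z$ is then generated by finitely many rational curves. By Kleiman's criterion, $Z$ is Fano as soon as all its rational curves have positive degree.

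## 3. Three lemmas

The first lemma is a standard computation; compare [BCDD, Lemme 2.5].

**Lemma 4.** *Let $X$ be Fano and let $X\to Z$ be a $\mathbb P^r$-bundle over a projective manifold. Write its pull-back to the normalization of a rational curve $C\subset Z$ as $\mathbb P(\mathcal O\oplus\mathcal O(a_1)\oplus\dots\oplus\mathcal O(a_r))$, with all $a_i\ge0$. The section $\sigma$ given by the quotient $\mathcal O$ satisfies*
$$-K_X\cdot\sigma=-K_Z\cdot C-\sum a_i.\tag{1}$$
*In particular, $Z$ is Fano and $\iota_Z\ge\iota_X$.*

*Proof.* The relative anticanonical class of the pull-back is $(r+1)\xi-(\sum a_i)F$, where $\xi$ is the tautological class and $F$ is a fibre. Since $\xi\cdot\sigma=0$, we get (1). The last assertion follows from the second remark above. ∎

Call a prime divisor $D\subset X$ *thin* if all curves in $D$ are numerically proportional in $X$. Such divisors are studied in [BCW, Fu1, CD], and the argument for part (a) below is the usual one.

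**Lemma 5.** *Let $X$ be Fano with $n\ge3$, $\iota_X\ge2$ and $\rho_X\ge2$. Let $D\subset X$ be thin.*

*(a) There is a $\mathbb P^1$-bundle $\psi:X\to Z$ which is finite on $D$. The base $Z$ is Fano, with $\rho_Z=1$ and $\iota_Z\ge2$.*

*(b) Suppose the curves in $D$ are proportional to an indecomposable rational curve $C\subset X$. Then $D$ is a section of $\psi$, and $L=\mathcal O_D(-D)$ is trivial or ample. Moreover $X\cong\mathbb P_Z(\mathcal O\oplus L)$, with $D$ given by the quotient $\mathcal O$.*

*(c) If in addition $L$ is ample, $n\ge4$ and $\tau_X\ge n-2$, then $(Z,L)$ is $(\mathbb P^{n-1},\mathcal O(1))$, $(\mathbb P^{n-1},\mathcal O(2))$ or $(Q^{n-1},\mathcal O(1))$.*

*Proof.* (a) Choose an extremal ray $R$ with $D\cdot R>0$, and let $\psi:X\to Z$ be its contraction. Every contracted curve meets $D$.

Suppose $\psi$ contracts a curve in $D$. Then it maps $D$ to a point, so it has only one nontrivial fibre. Since $Z$ is not a point, $\psi$ is birational with exceptional divisor $D$. This gives $D\cdot R<0$, a contradiction.

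So $\psi$ is finite on $D$, and its fibres have dimension at most one. By (F3) it is a $\mathbb P^1$-bundle. Since $\psi(D)=Z$, we have $\rho_Z=1$. Lemma 4 gives the rest.

(b) The curve $C$ is not contracted by $\psi$. Pull $\psi$ back along $\mathbb P^1\to C\to Z$, where the first map is the normalization. We obtain a ruled surface $S$ and a finite map $g:S\to X$. Let $f$ be a fibre of $S$ and $\sigma$ a minimal section, with $\sigma^2=-e\le0$.

The curve $C$ lifts to a section of class $\sigma+kf$ with $k\ge0$. Indecomposability forces $k=0$, so $g_*\sigma\equiv C$. The classes $g_*\sigma$ and $g_*f$ are independent, and all curves in $D$ are proportional to $C$. Hence $g(S)\not\subset D$, and $g^*D\equiv a\sigma$ with $a=D\cdot g_*f\ge1$. Therefore
$$D\cdot C=-ae,\qquad K_{X/Z}\cdot C=e,\qquad (K_{X/Z}+D)\cdot C=(1-a)e\le0.$$

The natural map $T_{X/Z}|_D\to\mathcal O_D(D)$ is a section of $(K_{X/Z}+D)|_D$. It vanishes exactly where $D\to Z$ is not étale, so it is not identically zero. This line bundle has nonpositive degree on every curve in $D$, so the section vanishes nowhere. Thus $D\to Z$ is étale. It is an isomorphism because $Z$ is simply connected.

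Since $D\cdot C\le0$ and $\operatorname{Pic}Z\cong\mathbb Z$, the bundle $L$ is trivial or ample. Kodaira vanishing gives $H^1(Z,L)=0$. So the sequence
$$0\to\mathcal O_Z\to\psi_*\mathcal O_X(D)\to L^{-1}\to0$$
splits, and $X=\mathbb P(\psi_*\mathcal O_X(D))$ has the stated form.

(c) A rational curve $\Gamma\subset D\cong Z$ has $D\cdot\Gamma<0$, so it is not free in $X$. By adjunction,
$$-K_Z\cdot\Gamma=-K_X\cdot\Gamma+L\cdot\Gamma\ge n-2+L\cdot\Gamma\ge n-1.$$
By (F4), $Z$ is $\mathbb P^{n-1}$ or $Q^{n-1}$. Taking $\Gamma$ to be a line gives the stated possibilities for $L$. ∎

**Lemma 6.** *Let $X$ be Fano with $n\ge4$, and let $\varphi:X\to Y$ contract a ray $R$ with $\ell(R)\ge n-2$. Suppose all fibres have dimension $n-2$ and the general fibre is $\mathbb P^{n-2}$. Then $\varphi$ is a $\mathbb P^{n-2}$-bundle.*

*Proof.* By (F3) it suffices to exclude $\ell(R)=n-2$. In that case, by (F1), a family of curves of degree $n-2$ in $R$ sweeps out a closed set of dimension at least $n-1$. Its image in the normal surface $Y$ has positive dimension, so it meets a general hyperplane section $B$. Hence $X_B=\varphi^{-1}(B)$, which is smooth by Bertini, has a fibre containing a curve $\Gamma$ with $-K_X\cdot\Gamma=n-2$.

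Let $\lambda$ be a line in a general fibre of $X_B\to B$. By Tsen's theorem the generic fibre is a projective space over $\mathbb C(B)$. So there is a divisor $H$ on $X_B$ with $H\cdot\lambda=1$.

Since $-K_X\cdot\lambda=n-1<2\ell(R)$, the family of $\lambda$ on $X_B$ is unsplit. Any two points of a general fibre lie on a member of this family. The same then holds in every fibre, because the family is proper and $X_B\times_BX_B$ is flat over $B$. By (F1), $\Gamma\equiv c\lambda$ on $X_B$. Intersecting with $H$ gives $c\in\mathbb Z$. Intersecting with $-K_X$ gives $c=(n-2)/(n-1)$, a contradiction. ∎

## 4. Proof of Theorem 1

### Step 1. Fourfolds

Let $n=4$. If $K_X$ is divisible by two, then $X$ has index two, since a larger index contradicts (F4) and $\rho_X\ge2$. Assume that $K_X$ is not divisible by two.

We have $\operatorname{Pic}X=H^2(X,\mathbb Z)=\operatorname{Hom}(H_2(X,\mathbb Z),\mathbb Z)$. So by (F8) there is a rational curve of odd degree. Choose one, $C$, of least odd degree. It is indecomposable, since any decomposition would contain a summand of smaller odd degree.

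Let $V$ be a family containing $C$; it is unsplit. Since $\rho_X\ge2$, (F1) gives $\operatorname{Loc}V_x\ne X$, and hence $\deg C\le4$. As $\iota_X\ge2$, we conclude that
$$\deg C=3.$$

*Case 1: there is a thin divisor whose curves are proportional to $C$.* By Lemma 5, $X=\mathbb P_Z(\mathcal O\oplus L)$. Then $-K_X=2\xi+\psi^*(-K_Z-L)$, where $\xi$ is the tautological class. So $-K_Z-L$ is not divisible by two.

If $L$ is ample, Lemma 5(c) leaves only $(Z,L)=(\mathbb P^3,\mathcal O(1))$. If $L$ is trivial, then $Z$ has odd index. This index is not one, by (F6) and $\iota_Z\ge2$. So $Z=Q^3$ by (F4), and $X=\mathbb P^1\times Q^3$.

*Case 2: there is no such divisor.* By (F1), every nonempty $\operatorname{Loc}V_x$ has dimension two, and $V$ is covering. By (F5), $C$ spans an extremal ray. Let $X\to Z$ be its contraction.

Every fibre contains some $\operatorname{Loc}V_x$ and contains no divisor, so it has dimension two. The general fibre is a del Pezzo surface of pseudoindex at least two containing a curve of degree three, so it is $\mathbb P^2$. By Lemma 6, $X\to Z$ is a $\mathbb P^2$-bundle. By Lemma 4 and (F4), $Z$ is $\mathbb P^2$ or $Q^2$. We finish this case in Step 3.

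### Step 2. Dimension at least five

Let $n\ge5$. We claim that some elementary contraction has all fibres of dimension at most $n-3$.

Suppose first that there is a birational elementary contraction $\varphi$, with exceptional locus $E$. For a component $G$ of a nontrivial fibre, (F2) gives
$$n-\operatorname{codim}E\ \ge\ \dim G\ \ge\ n-3+\operatorname{codim}E.\tag{2}$$
So $E$ is a divisor and $\dim\varphi(E)\le1$. Choose an extremal ray $R'$ with $E\cdot R'>0$. Any component $G'$ of a nontrivial fibre of its contraction meets $E$, and $\varphi$ is finite on $G'$. Thus $\dim(G'\cap E)\le1$, and $\dim G'\le2\le n-3$, as claimed.

Now suppose that all elementary contractions are of fibre type and that the claim fails. Take two of them, $\varphi_i:X\to Y_i$ for $i=1,2$, with fibre components $G_i$ of dimension at least $n-2$. By (F2), $\dim Y_2\le3$. Since $\varphi_2$ is finite on $G_1$, we get $n=5$, $\dim Y_2=3$ and $\varphi_2(G_1)=Y_2$.

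The general fibre of $\varphi_2$ is then $\mathbb P^2$. Its lines have degree three, so they belong to an unsplit family. The members of this family meeting $G_1$ cover the general fibre, hence cover $X$. Take such a member through a point of $G_2$ lying on no other component of its fibre. This curve lies in $G_2$, so $G_1\cap G_2\ne\emptyset$. Then $\dim(G_1\cap G_2)\ge3+3-5=1$, and some curve lies in both rays. This contradiction proves the claim.

By the claim and (F3), $X$ is a $\mathbb P^{n-3}$-bundle over a threefold $Z$. Lemma 4 gives $\iota_Z\ge n-2$. By (F4), $(n,Z)$ is $(5,\mathbb P^3)$, $(5,Q^3)$ or $(6,\mathbb P^3)$.

### Step 3. Identifying the bundle

In all remaining cases $Z$ is rational, so $X=\mathbb P_Z(\mathcal E)$. For a line $\lambda\subset Z$, formula (1) gives
$$\sum a_i\le-K_Z\cdot\lambda-(n-2).$$

If $(n,Z)$ is $(4,Q^2)$, $(5,Q^3)$ or $(6,\mathbb P^3)$, the right side is $0$. A twist of $\mathcal E$ is then trivial on all lines, hence trivial by (F7). So $X$ is $\mathbb P^2\times\mathbb P^1\times\mathbb P^1$, $\mathbb P^2\times Q^3$ or $\mathbb P^3\times\mathbb P^3$.

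If $(n,Z)$ is $(4,\mathbb P^2)$ or $(5,\mathbb P^3)$, the right side is $1$ and $\mathcal E$ has rank three. Each $\mathcal E|_\lambda$ is a twist of $\mathcal O^3$ or of $\mathcal O^2\oplus\mathcal O(1)$, and $c_1(\mathcal E)$ determines both the type and the twist. By (F7), a twist of $\mathcal E$ is
$$\mathcal O^3,\qquad \mathcal O^2\oplus\mathcal O(1),\qquad T_{\mathbb P^2}(-1)\oplus\mathcal O\qquad\text{or}\qquad T_{\mathbb P^3}(-1).$$
The third bundle is a quotient $\mathcal O^4/\mathcal O(-1)$, so its projectivization is a divisor of bidegree $(1,1)$ in $\mathbb P^2\times\mathbb P^3$. The others give the remaining varieties in Theorem 1. ∎

## 5. Proof of Theorem 2

Let $\varphi:X\to Y$ be the birational contraction of a ray $R$. Rational curves in $R$ are not free, so $\ell(R)\ge n-2$ and (2) holds. The exceptional locus is therefore a prime divisor $E$.

If $\varphi(E)$ is a point, then $E$ is thin and $E\cdot R<0$. Lemma 5 gives the first three varieties.

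Otherwise all nontrivial fibres have dimension $n-2$, and $\ell(R)=n-2$ by (F2). By (F9), $Y$ is smooth and $\varphi$ is the blow-up of a smooth curve $W$. We determine the pair $(Y,W)$.

### Step 1. $Y$ is Fano and $\iota_Y\ge2$

Let $C\ne W$ be a rational curve in $Y$, with strict transform $\widetilde C$. Then
$$-K_Y\cdot C=-K_X\cdot\widetilde C+(n-2)E\cdot\widetilde C\ \ge\ 2+(n-2)E\cdot\widetilde C.\tag{3}$$
So $C$ has degree at least $2$, and degree at least $n$ if it meets $W$.

Suppose $W$ is rational. Let $\mathcal O(a)$ be a summand of largest degree of its normal bundle. It defines a section $\sigma$ of $E\to W$ with $E\cdot\sigma=a$. Since $-K_Y\cdot W\le2+(n-1)a$, we have
$$2\le-K_X\cdot\sigma=-K_Y\cdot W-(n-2)a\le2+a.$$
Hence $a\ge0$ and $-K_Y\cdot W\ge2$. Thus $Y$ is Fano and $\iota_Y\ge2$.

### Step 2. The case $\rho_Y=1$

We claim that $\iota_Y\ge n$. Otherwise, take a family $V$ on $Y$ of degree $\iota_Y<n$. It is unsplit. By (3), no member other than $W$ meets $W$. On the other hand, every divisor in $Y$ meets $W$, because $\rho_Y=1$.

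Suppose $V$ is covering. A general hyperplane section of the projective variety $V$ avoids the finitely many points representing $W$. Its members sweep out a closed set of dimension at least $n-1$, since a pencil of such sections sweeps out $Y$. This set meets $W$, a contradiction.

Suppose $V$ is not covering. A member other than $W$ is non-free and disjoint from $W$, so $\deg V\ge\tau_X\ge n-2$. As in (2), it follows from (F1) that $\operatorname{Loc}V$ is a divisor. It contains a point $w\in W$, and $\dim\operatorname{Loc}V_w\ge2$ by (F1). So a member other than $W$ passes through $w$, again a contradiction.

This proves the claim, and $Y$ is $\mathbb P^n$ or $Q^n$ by (F4). Since $2+2(n-2)>n+1$, inequality (3) shows that $Y$ contains no secant or tangent line of $W$, other than $W$ itself. If $Y=\mathbb P^n$, this forces $W$ to be a line.

Let $Y=Q^n$ and suppose $W$ is not a line. Fix $w\in W$. The tangent hyperplane of $Q^n$ at $w$ cuts $Q^n$ in a union of lines through $w$, so it meets $W$ only at $w$. In suitable affine coordinates centred at $w$, the quadric is $x_0=q(x_1,\dots,x_n)$ and this hyperplane is $x_0=0$. The form $q$ is nonzero on the tangent direction of $W$, so the intersection multiplicity is two. Hence $W$ is a conic. Its plane is not in $Q^n$, since its secants are not.

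Finally, whether $W\subset Q^n$ is a line or such a conic, there is a point $v\in Q^n\setminus W$ orthogonal to the linear span of $W$. The lines joining $v$ to $W$ lie in $Q^n$. By (3), their strict transforms form a one-parameter family of curves of degree two through a fixed point. A free curve of degree two has $T_X|_{\mathbb P^1}\cong\mathcal O(2)\oplus\mathcal O^{n-1}$, so it cannot move with a point fixed. Thus $\tau_X\le2$, and $n=4$.

### Step 3. The case $\rho_Y\ge2$

Choose an extremal ray $R'$ of $X$ with $E\cdot R'>0$, and let $\psi$ be its contraction. We find a prime divisor $D\ne E$ whose curves all have classes in the plane spanned by $R$ and $R'$.

Suppose $\psi$ is birational, and let $D$ be its exceptional divisor. Then $D\ne E$, because $D\cdot R'<0$. By the start of this section, $D$ is contracted to a point or is a projective bundle over a curve. So its curves span a space of dimension at most two. Also $D$ meets a fibre $\mathbb P^{n-2}$ of $E\to W$, so it contains curves of $R$ as well as curves of $R'$.

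Suppose $\psi$ is of fibre type. A general fibre $G$ meets some fibre $F\cong\mathbb P^{n-2}$ of $E\to W$. Let $D$ be the component of $\psi^{-1}(\psi(F))$ containing $G$. Its curves lie in the required plane. As $\psi$ is finite on $F$, we have $\dim D\ge n-1$. Moreover $D\ne X$ since $\rho_X\ge3$, and $D\ne E$ since $G\not\subset E$.

In both cases $\varphi(D)$ is a thin divisor of $Y$. By Lemma 5(a) there is a $\mathbb P^1$-bundle $Y\to T$. Its fibres have degree $2<n$, so by (3) a fibre meeting $W$ equals $W$. Let $t\in T$ be the image of $W$. Then $X=Y\times_T\widetilde T$, where $\widetilde T$ is the blow-up of $T$ at $t$.

By Lemma 4, $\widetilde T$ is Fano of pseudoindex at least two. Apply Lemma 5(b) to its exceptional divisor and a line in that divisor. It gives $\widetilde T\cong\mathbb P_{\mathbb P^{n-2}}(\mathcal O\oplus\mathcal O(1))$, and contracting the divisor gives $T\cong\mathbb P^{n-1}$.

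Write $Y=\mathbb P_T(\mathcal E)$. Over a line through $t$, the section $\sigma$ of Lemma 4 meets $W$. By (3) and (1), $n\le-K_Y\cdot\sigma=n-a_1$, so $a_1=0$. By (F7), $Y\cong\mathbb P^1\times T$ over $T$. Therefore $X\cong\mathbb P^1\times\widetilde T$. ∎

## 6. Proof of Theorem 3

We need a known smoothness criterion. It goes back to Demailly–Peternell–Schneider [DPS] and Solá Conde–Wiśniewski [SW]; this form is stated in [W1], which also credits Kanemitsu. We include a proof, based like that of [SW] on spaces of chains.

**Lemma 7.** *Let $X$ be Fano and let $\varphi:X\to Y$ contract a ray $R$. If $R$ contains an unsplit family $V$ all of whose members are free, then $\varphi$ is smooth.*

*Proof.* Let $U\to V$ be the universal $\mathbb P^1$-bundle. By freeness the evaluation map $U\to X$ is smooth [Ko, II.3.5.4]. Its fibres are connected, because $X$ is simply connected.

Put $M_1=U\times_VU$ and $M_{k+1}=M_k\times_XM_1$. Then $M_k$ parametrizes chains of $k$ members of $V$ with marked initial and final points. The maps $s,t:M_k\to X$ giving these points are smooth and projective, with connected fibres.

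The images of $(s,t)$ in $X\times X$ are irreducible and increase with $k$, so they stabilize. Fix a large $k$. Then $t(s^{-1}(x))$ is the *class* of $x$, that is, the set of points joined to $x$ by chains. It is closed and irreducible. Its dimension $d$ is the numerical dimension of $t^*(-K_X)$ on $s^{-1}(x)$, and so does not depend on $x$.

Fix $x$, and choose $\gamma\in s^{-1}(x)$ at which $t|_{s^{-1}(x)}$ has rank $d$. Take a local analytic section $\sigma_0$ of $s$ through $\gamma$, transverse to the fibre of $t$. Extend it to a family of local sections $\sigma_b$, with $b$ in a $d$-dimensional polydisc $\Delta$, such that $b\mapsto t\sigma_b(x)$ is an immersion. The maps
$$h_b=(t\sigma_0)^{-1}\circ t\sigma_b$$
are defined near $x$, send each point into its own class, and satisfy $h_0=\mathrm{id}$.

Let $T$ be a small $(n-d)$-dimensional polydisc through $x$, transverse to $b\mapsto h_b(x)$. After shrinking, $(b,z)\mapsto h_b(z)$ is a chart $\Delta\times T\to X$ in which each $\Delta\times\{z\}$ lies in one class. Since the classes have dimension $d$, they are the leaves of a regular holomorphic foliation.

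These leaves are projective and rationally chain connected, hence simply connected. By Reeb stability they are the fibres of a proper holomorphic submersion $X\to Y'$. The induced map $X\to\operatorname{Hilb}(X)$ has the same fibres. It contracts the members of $V$, hence all curves in $R$, hence the fibres of $\varphi$. Conversely, $\varphi$ contracts every class. So $Y'\to Y$ is bijective, and it is an isomorphism because $Y$ is normal. ∎

*Proof of Theorem 3.* Let $R$ be the contracted ray. We may assume that $Y$ is not a point.

Suppose a fibre contains a prime divisor $D$. Then $D$ is thin, and $D\cdot R=0$ because a general fibre misses $D$. Lemma 5(b) gives $X\cong\mathbb P^1\times Z$, with $\varphi$ the projection to $\mathbb P^1$. In particular $\varphi$ is smooth. This also proves the last assertion of the theorem.

Now suppose all fibres have dimension at most $n-2$. If $\ell(R)<n-2$, then all rational curves of least degree in $R$ are free, and $\varphi$ is smooth by Lemma 7. Otherwise the general fibre $F$ has pseudoindex at least $n-2$. By (F2) and (F4), it is $\mathbb P^{n-3}$, $Q^{n-2}$ or $\mathbb P^{n-2}$.

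- If $F=\mathbb P^{n-3}$, then either $\varphi$ is not equidimensional or it is smooth by (F3).
- If $F=Q^{n-2}$, then $\varphi$ is equidimensional.
- If $F=\mathbb P^{n-2}$, then $\varphi$ is equidimensional, hence smooth by Lemma 6. ∎
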